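\documentclass[a4paper,12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\Wish}{\mathcal{W}}
\newcommand{\CL}{\mathcal{C}_L}
\newcommand{\IL}{\mathcal{I}_L}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\Cov}{\mathop{\mathrm{Cov}}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\title{On the correlation inequality for non-central Wishart matrices
with a real number of degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian correlation inequality is extended to $n\times n$ Wishart
matrices with any real number $\delta\ge n$ of degrees of freedom, for
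all events that are convex in the square root of the matrix. For
non-central Wishart matrices the inequality is shown to hold if and
only if the non-centrality matrix is proportional to the covariance
matrix. As an application, Royen's inequality for multivariate gamma
distributions is obtained in a range of shape parameters that depends
on the rank of the correlation matrix and not on its size.
\end{abstract}

\section{Introduction}\label{sec1}

Correlation inequalities for convex sets originated in the theory of
simultaneous confidence regions and have since become a standard tool
in probability and convex geometry. The best known of them asserts that
\begin{equation}\label{gci}
\gamma(K\cap K')\ge\gamma(K)\gamma(K')
\end{equation}
for every centred Gaussian measure $\gamma$ and all origin-symmetric
convex sets $K$ and $K'$. Khatri \cite{Kh} and \v{S}id\'ak \cite{Si}
proved this when one set is a slab, Pitt \cite{Pi} proved it in the
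plane, and Royen \cite{R1} settled the general case, see also
\cite{LM}. Milman \cite{Mi} later derived (\ref{gci}) from an inverse
Brascamp--Lieb inequality of Nakamura and Tsuji, who then replaced
symmetry by the condition that both sets have their Gaussian
barycentres at the origin \cite{NT}, see also \cite{MNT}. A stochastic
proof of the latter result has just been given by Courtade \cite{Co}.

This paper deals with the same question for Wishart matrices. Let $\Pn$
be the cone of real positive semidefinite $n\times n$ matrices. Given
$\Sigma>0$ and $\Omega\in\Pn$, the Wishart distribution
$\Wish_n(\delta,\Sigma,\Omega)$ on $\Pn$ is defined by
\begin{equation}\label{laplace}
\E\, e^{-\tr\Lambda W}={\det}^{-\delta/2}(I+2\Sigma\Lambda)\,
\exp\left[-\tr\Omega\Lambda(I+2\Sigma\Lambda)^{-1}\right],
\qquad \Lambda\in\Pn .
\end{equation}
It exists for every real $\delta\ge n-1$, and for the integers $\delta$
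with $\mathrm{rank}\,\Omega\le\delta<n-1$, see \cite{GMM}. When
$\delta$ is an integer, $W=X^TX$, where $X$ is a Gaussian
$\delta\times n$ matrix with independent rows of covariance $\Sigma$
and with $(\E X)^T(\E X)=\Omega$. If in addition $\Omega=0$, then
(\ref{gci}) shows that any two events concerning $W$ which are convex
in terms of $X$ are positively correlated. We ask whether this remains
true when $\delta$ is not an integer, or when $\Omega\ne0$.

Part of this question goes back to Royen, who proved his theorem for
the $p$-variate gamma distributions of Krishnamoorthy and Parthasarathy
\cite{KP}. These are the joint distributions of $p$ quadratic forms
$a_j^TWa_j$ with $\Omega=0$. He allowed non-integer $\delta$ provided
that $\delta>p-2$, and subsequently lowered this threshold to about
$p/2$ \cite{R2}. Both thresholds grow with the number of constraints,
whereas an event such as $\lambda_{\max}(W)\le c$ involves infinitely
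many. Other convex events, for instance $\tr W^{1/2}\le c$, cannot be
described by upper bounds on quadratic forms at all.

The arguments of \cite{Mi,NT,Co} rely on the linear structure of Gauss
space. For $\Sigma=I$ and $\Omega=0$ one can still write $W=X^TX$ with
a square matrix $X$, but its distribution is
\begin{equation}\label{weight}
Const.\times|\det X|^{\delta-n}\,e^{-\frac12\tr X^TX}\,dX ,
\end{equation}
which for $\delta>n$ is not even log-concave. If $\delta$ is an integer
and $\Omega\ne0$ the measure is Gaussian, but the sets are no longer
centred. The FKG inequality for the eigenvalues of $W$ \cite{PO} covers
real $\delta$, but only for events that are determined by one and the
same spectrum.

Our main result, Theorem \ref{thm1}, answers the question for all
$\delta\ge n$: the inequality holds exactly when $\Omega$ is a multiple
of $\Sigma$. To our knowledge this is new for $\Omega=0$ and
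non-integer $\delta$, and also for integer $\delta$ and $\Omega\ne0$.
We deduce it from an inequality which is valid for every $\Omega$, see
Theorem \ref{thm2}.

\section{Statement of main results and discussion}\label{sec2}

We write $|X|=(\tr X^TX)^{1/2}$, and inequalities between symmetric
matrices refer to the positive semidefinite order. A set
$K\subset\Pn$ will be called \emph{admissible} if
\[
\{X\in\R^{n\times n}:\ X^TX\in K\}
\]
is closed and convex. A function $f:\Pn\to[0,\infty)$ will be called
admissible if $X\mapsto f(X^TX)$ is upper semicontinuous and
log-concave on $\R^{n\times n}$. Since this function of $X$ is even, we
have $f\le f(0)$. Products of admissible functions are admissible.

\begin{Thm}\label{thm1}
Let $\delta\ge n$ be real, and let $W$ have the distribution
$\Wish_n(\delta,\Sigma,\Omega)$. The following are equivalent.

(i) $\Omega=c\Sigma$ for some $c\ge0$.

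(ii) For all admissible functions $f$ and $g$,
\begin{equation}\label{main}
\E\,[f(W)g(W)]\ \ge\ \E f(W)\ \E\, g(W).
\end{equation}

(iii) For all admissible sets $K$ and $K'$,
\[
\Prob(W\in K\cap K')\ \ge\ \Prob(W\in K)\ \Prob(W\in K').
\]
\end{Thm}

In particular, (\ref{gci}) holds for the measure (\ref{weight}) and any
two closed convex sets of matrices that are invariant under left
multiplication by $O(n)$. By induction, the theorem extends to any
finite number of sets or functions.

To state our second result, fix $\delta\ge n$. For an admissible $f$
and $X,Z\in\R^{n\times n}$ define
\begin{equation}\label{flat}
F_f(X)=\int_{\Pn} f\ d\Wish_n(\delta,I,X^TX),\qquad
f^\flat(Z)=\inf_X\ F_f(X)\,e^{|X-Z|^2/2}.
\end{equation}

\begin{Thm}\label{thm2}
Let $\delta\ge n$ be real, and let $f$ and $g$ be admissible.

(i) The functions $F_f$ and $f^\flat$ are log-concave, and
$f^\flat(Z)\ge f^\flat(Z')$ whenever $Z^TZ\le Z'^TZ'$. Moreover,
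\begin{equation}\label{inv}
F_f(X)=\sup_Z\ f^\flat(Z)\,e^{-|X-Z|^2/2}.
\end{equation}

(ii) For all $Z$,
\begin{equation}\label{super}
(fg)^\flat(Z)\ \ge\ f^\flat(Z)\,g^\flat(Z).
\end{equation}
\end{Thm}

\emph{Remark.} Our proof that (\ref{main}) forces $\Omega=c\Sigma$
works for every $\delta>0$. If $\delta<n-1$ then $\Omega$ is singular,
so this condition means $\Omega=0$, in which case (\ref{main}) follows
from Royen's theorem. The only Wishart distributions for which
(\ref{main}) is left undecided are therefore those with
$n-1\le\delta<n$ and $\Omega=c\Sigma$, other than $\delta=n-1$, $c=0$.
Our method does not reach them.

\medskip

The proofs rest on viewing the Wishart distribution as the law at time
one of Bru's Wishart process \cite{Bru}. Its generator is the sum of
the generator of Brownian motion in the square matrix $X$ and of the
translation of $W=X^TX$ with velocity $(\delta-n)I$. Splittings of this
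generator are familiar from simulation, see e.g. \cite{AA}. We show
that each of the two motions preserves an inequality of the form
(\ref{super}). For Brownian motion this is done in Section \ref{sec4}
by the maximum principle. For the translation it is done in Section
\ref{sec5} by constructing a common lower bound of two matrices. Both
steps come down to the same elementary trace inequality, which is
recalled in Section \ref{sec3}. Section \ref{sec6} contains
applications.

\section{Matrix inequalities and convex functions}\label{sec3}

\noindent{\bf Two matrix inequalities.}\hspace{1ex} For a positive
semidefinite matrix $S$ put
\[
\Theta(S)=\tr S(I+S)^{-1}.
\]
If $S,T\ge0$, then $(I+S+T)^{-1}$ is bounded above by both $(I+S)^{-1}$
and $(I+T)^{-1}$. Hence
\begin{equation}\label{rot}
\Theta(S+T)=\tr S(I+S+T)^{-1}+\tr T(I+S+T)^{-1}\le\Theta(S)+\Theta(T).
\end{equation}
This is a special case of Rotfel'd's inequality \cite{Ro}. By
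completing the square one also finds that
\begin{equation}\label{var}
\Theta(S)=\min_{B\in\R^{n\times n}}\left\{|I-B|^2+\tr SB^TB\right\},
\qquad S\in\Pn ,
\end{equation}
the minimum being attained at $B=(I+S)^{-1}$.

\begin{Lemma}\label{minorant}
For any $a\ge0$ and $B_1,B_2\in\R^{n\times n}$ there is
$B\in\R^{n\times n}$ such that
\[
B^TB\le B_1^TB_1,\qquad B^TB\le B_2^TB_2,\qquad
|aI-B|^2\le|aI-B_1|^2+|aI-B_2|^2 .
\]
\end{Lemma}

\emph{Proof.} If $a=0$ take $B=0$. Otherwise rescale so that $a=1$. By
compactness, it suffices to treat invertible $B_1$ and $B_2$. Put
$A_i=B_i^TB_i$, and let $\mu$ be the minimum of $|I-B|^2$ subject to
$B^TB\le A_1$ and $B^TB\le A_2$. The map $B\mapsto B^TB$ is convex for
the positive semidefinite order, and $B=0$ is strictly feasible. By
Lagrange duality there are $S_1,S_2\in\Pn$ such that
\begin{eqnarray*}
\mu&=&\min_B\Big\{|I-B|^2+\sum_{i=1}^2\tr S_i(B^TB-A_i)\Big\}\\
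&=&\Theta(S_1+S_2)-\tr S_1A_1-\tr S_2A_2
\ \le\ \sum_{i=1}^2\left[\Theta(S_i)-\tr S_iA_i\right].
\end{eqnarray*}
Here we used (\ref{var}) and then (\ref{rot}). By (\ref{var}) again,
the $i$th term on the right is at most $|I-B_i|^2$. \hfill$\Box$

\medskip

\emph{Remark.} Common minorants are also central to \cite{Co}, where
they are constructed for random vectors in the convex order and their
cost is measured by relative entropy.

\medskip

\noindent{\bf Moreau envelopes.}\hspace{1ex} Let $E$ be a Euclidean
space, and let $\CL$ be the set of non-negative convex $L$-Lipschitz
functions on $E$. The Moreau envelope \cite{Mo} of $U\in\CL$ is
\[
M_tU(x)=\min_{z\in E}\left\{U(z)+\frac{|x-z|^2}{2t}\right\},\quad t>0,
\qquad M_0U=U .
\]
The minimizer lies within distance $2Lt$ of $x$. The following facts
are standard.

\begin{Lemma}\label{moreau}
Let $t>0$. The map $M_t$ is a bijection from $\CL$ onto the set of
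those $V\in\CL$ for which $|x|^2/2t-V(x)$ is convex. Its inverse is
given by
\begin{equation}\label{deconv}
U(z)=\sup_{x\in E}\left\{V(x)-\frac{|x-z|^2}{2t}\right\}.
\end{equation}
\end{Lemma}

\emph{Proof.} On writing $x=z+w$ and optimizing over $w$, one sees that
both operations preserve $\CL$. Put $\varphi(x)=|x|^2/2-tV(x)$ and
$\psi(z)=|z|^2/2+tU(z)$. Then $V=M_tU$ says that $\varphi$ is the
Legendre transform of $\psi$, and (\ref{deconv}) says that $\psi$ is
the Legendre transform of $\varphi$. The Legendre transform produces
convex functions and is an involution on them. \hfill$\Box$

\medskip

\noindent{\bf Invariant convex functions.}\hspace{1ex} Now take
$E=\R^{n\times n}$, and let $\IL$ consist of those $U\in\CL$ for which
$U(QX)=U(X)$ for all $Q\in O(n)$. Such a function can be written as
$U(X)=u(X^TX)$ with $u$ continuous on $\Pn$. The same formula defines a
function on $\R^{2n\times n}$, which we denote by
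\[
\tilde U(X,B)=u(X^TX+B^TB),
\]
$X$ and $B$ being the upper and the lower $n\times n$ block.

\begin{Lemma}\label{extension}
Let $U\in\IL$. Then

(a) $\tilde U$ is convex and $L$-Lipschitz;

(b) $u(W)\le u(W')$ whenever $W\le W'$;

(c) $\widetilde{M_tU}=M_t\tilde U$ for $t>0$, where the envelope on the
right is taken in $\R^{2n\times n}$.
\end{Lemma}

\emph{Proof.} Let $U^*$ be the Legendre transform of $U$, so that
$U(X)$ is the supremum of $\tr XY^T-U^*(Y)$ over $|Y|\le L$. Replacing
$X$ by $QX$ and maximizing over $Q\in O(n)$ gives
\[
U(X)=\sup_{|Y|\le L}\left\{\|XY^T\|_1-U^*(Y)\right\},\qquad
\|XY^T\|_1=\tr\,(YX^TXY^T)^{1/2}.
\]
The right-hand side depends on $X^TX$ only, so the same formula with
$X\in\R^{2n\times n}$ represents $\tilde U$. The map
$X\mapsto\|XY^T\|_1$ is a seminorm bounded by $|X|\,|Y|$, and (a)
follows. The convex function $B\mapsto\tilde U(X,B)$ is even, hence
minimal at $B=0$, which is (b). Both sides of (c) are invariant under
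$O(2n)$, so it is enough to compare them at the points $(X,0)$. There,
by (b), the minimum defining $M_t\tilde U$ is attained at a matrix with
zero lower block. \hfill$\Box$

\section{The heat flow}\label{sec4}

In this section $E$ is any Euclidean space, and
$H_hf(x)=\E f(x+\sqrt h\,G)$, with $G$ a standard Gaussian vector in
$E$, is the heat semigroup.

\begin{Prop}\label{heat}
Let $U_1,U_2\in\CL$, $s\ge0$ and $h>0$. There are unique
$U_1',U_2'\in\CL$ such that
\begin{equation}\label{heat1}
H_h\,e^{-M_sU_i}=e^{-M_{s+h}U_i'},\qquad i=1,2,
\end{equation}
and they satisfy
\begin{equation}\label{heat2}
H_h\,e^{-M_s(U_1+U_2)}\ \ge\ e^{-M_{s+h}(U_1'+U_2')}.
\end{equation}
\end{Prop}

\emph{Proof.} For $t>s$ define $V_i(t,\cdot)$ by
$e^{-V_i(t,\cdot)}=H_{t-s}e^{-M_sU_i}$. These functions are smooth,
non-negative and $L$-Lipschitz in $x$, and they are convex in $x$ by
Pr\'ekopa's theorem \cite{Pr}. They solve
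\begin{equation}\label{hj}
\partial_tV_i=\tfrac12\Delta V_i-\tfrac12|\nabla V_i|^2 .
\end{equation}

Let us first check that
\begin{equation}\label{hess}
\nabla^2V_i(t,x)<I/t .
\end{equation}
Put $r=t-s$. Differentiation under the integral sign gives
$\nabla^2V_i=I/r-C/r^2$, where $C$ is the covariance matrix of the
probability density proportional to $e^{-\phi}$, with
\[
\phi(w)=M_sU_i(w)+|x-w|^2/2r .
\]
If $s=0$, then (\ref{hess}) holds because $C>0$. If $s>0$, then by
Lemma \ref{moreau} the function $M_sU_i$ has a Lipschitz gradient, and
$0\le\nabla^2M_sU_i\le I/s$ almost everywhere. As the gradient is
bounded, there is no direction in which the second derivative equals
$1/s$ almost everywhere. Therefore the mean $J$ of $\nabla^2\phi$ under
the above density satisfies $J<(1/s+1/r)I$. The Cram\'er--Rao
inequality $C\ge J^{-1}$ yields $C>(sr/t)I$, which is (\ref{hess}).

By Lemma \ref{moreau}, we have $V_i(t,\cdot)=M_tU_i(t,\cdot)$ for a
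unique $U_i(t,\cdot)\in\CL$. We set $U_i'=U_i(s+h,\cdot)$, so that
(\ref{heat1}) holds. In view of (\ref{hess}) and the implicit function
theorem, the maximizer in (\ref{deconv}) depends smoothly on $(t,z)$,
and hence $U_i$ is smooth for $t>s$.

Consider now any smooth function $U(t,z)$ that is convex and Lipschitz
in $z$, and let $V(t,\cdot)=M_tU(t,\cdot)$. The point $x$ and its
minimizer $z$ are related by the diffeomorphism $x=z+t\nabla U(t,z)$.
Thus $V$ is smooth, and at corresponding points
\[
\nabla V=\nabla U,\qquad
\nabla^2V=\nabla^2U\,(I+t\nabla^2U)^{-1},\qquad
\partial_tV=\partial_tU-\tfrac12|\nabla U|^2 .
\]
It follows that
\begin{equation}\label{key}
\left(\partial_tV-\tfrac12\Delta V+\tfrac12|\nabla V|^2\right)(t,x)
=\left(\partial_tU-\frac1{2t}\,\Theta(t\nabla^2U)\right)(t,z).
\end{equation}
Applying this to $U_i$ and recalling (\ref{hj}), we find
\[
\partial_tU_i=\frac1{2t}\,\Theta(t\nabla^2U_i),\qquad i=1,2 .
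\]
The Hessians of the $U_i$ are positive semidefinite. Hence, by
(\ref{rot}), the right-hand side of (\ref{key}) is non-negative for
$U=U_1+U_2$. With $V=M_t(U_1+U_2)$ this means that
\[
\partial_te^{-V}\le\tfrac12\Delta e^{-V},\qquad t>s .
\]

We have $0<e^{-V}\le1$. As $t\downarrow s$, the Lipschitz bounds show
successively that $V_i(t,\cdot)\to M_sU_i$, that $U_i(t,\cdot)\to U_i$,
and that $V(t,\cdot)\to M_s(U_1+U_2)$, all uniformly on $E$. The
maximum principle for bounded subsolutions of the heat equation now
gives (\ref{heat2}). \hfill$\Box$

\medskip

By uniqueness, if $U_i$ is invariant under a group of orthogonal
transformations of $E$, then so is $U_i'$.

\medskip

\emph{Remark.} Take $s=0$ and $h=1$, and suppose that both $e^{-U_i}$
have Gaussian barycentre zero. Then $\nabla M_1U_i'(0)=0$, whence
$M_1U_i'(0)=U_i'(0)$, and (\ref{heat2}) at $x=0$ gives
\[
\E\, e^{-U_1(G)-U_2(G)}\ge\E\, e^{-U_1(G)}\ \E\, e^{-U_2(G)}.
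\]
This is the functional form of the theorems of Royen \cite{R1} and of
Nakamura and Tsuji \cite{NT}, and the case $s=0$ of Proposition
\ref{heat} is essentially a reformulation of the latter. What we need
from the present form is that it can be iterated.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

From now on $E=\R^{n\times n}$, and we identify a function $f$ on $\Pn$
with the invariant function $X\mapsto f(X^TX)$ on $E$. Define the
translation operator by
\[
D_\varepsilon f(W)=f(W+\varepsilon I),\qquad\varepsilon\ge0 .
\]

\begin{Prop}\label{drift}
Let $U_1,U_2\in\IL$, $s>0$ and $\varepsilon\ge0$. There are
$U_1',U_2'\in\IL$ such that
\[
D_\varepsilon\,e^{-M_sU_i}=e^{-M_sU_i'},\quad i=1,2,\qquad
D_\varepsilon\,e^{-M_s(U_1+U_2)}\ \ge\ e^{-M_s(U_1'+U_2')}.
\]
\end{Prop}

\emph{Proof.} Put $a=\sqrt\varepsilon$, and for $U\in\IL$ let
\begin{equation}\label{prime}
U'(Z)=\min_{B\in\R^{n\times n}}
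\left\{\tilde U(Z,B)+\frac{|aI-B|^2}{2s}\right\}.
\end{equation}
By Lemma \ref{extension}(a), $U'\in\IL$. By Lemma \ref{extension}(c),
\[
-\ln\left(D_\varepsilon e^{-M_sU}\right)(X)=\widetilde{M_sU}(X,aI)
=M_s\tilde U(X,aI)=M_sU'(X),
\]
where the last equality is obtained by minimizing over the lower block
first. This applies to $U_1$, to $U_2$ and, with $2L$ in place of $L$,
to $U_1+U_2$. Since $M_s$ is monotone, it remains to show that
\[
(U_1+U_2)'\le U_1'+U_2' .
\]
Fix $Z$, let $B_i$ be the minimizer in (\ref{prime}) for $U_i$, and let
$B$ be the matrix provided by Lemma \ref{minorant}. By Lemma
\ref{extension}(b), $\tilde U_i(Z,B)\le\tilde U_i(Z,B_i)$. Therefore
\[
(U_1+U_2)'(Z)\le\sum_{i=1}^2\tilde U_i(Z,B)+\frac{|aI-B|^2}{2s}
\le\sum_{i=1}^2\left[\tilde U_i(Z,B_i)+\frac{|aI-B_i|^2}{2s}\right],
\]
and the last sum is $U_1'(Z)+U_2'(Z)$. \hfill$\Box$

\bigskip

\emph{Proof of Theorem \ref{thm2}.} Let $\kappa=\delta-n$ and
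\[
T_N=\left(D_{\kappa/N}H_{1/N}\right)^N .
\]
This is where the assumption $\kappa\ge0$ is needed. We show in
Appendix \ref{appA} that
\begin{equation}\label{trotter}
\lim_{N\to\infty}T_Nf(X)=F_f(X)
\end{equation}
for every $X$ and every bounded continuous $f$ on $\Pn$, with $F_f$ as
in (\ref{flat}).

Suppose first that $f=e^{-U_1}$ and $g=e^{-U_2}$ with $U_1,U_2\in\IL$.
Starting from $s=0$, apply Proposition \ref{heat} with $h=1/N$ and then
Proposition \ref{drift} with $\varepsilon=\kappa/N$, and repeat this
$N$ times. As $H_h$ and $D_\varepsilon$ preserve inequalities, we
obtain $U_1^N,U_2^N\in\IL$ such that
\[
T_Nf=e^{-M_1U_1^N},\qquad T_Ng=e^{-M_1U_2^N},\qquad
T_N(fg)\ge e^{-M_1(U_1^N+U_2^N)} .
\]
Each $U_i^N$ is minimal at the origin, so $U_i^N(0)=M_1U_i^N(0)$, which
is bounded in $N$ by (\ref{trotter}). Along a subsequence, the $U_i^N$
therefore converge locally uniformly to functions $U_i^\infty\in\IL$.
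Their envelopes converge too, because the minimizers stay within a
bounded distance of $X$. Hence
\[
F_f=e^{-M_1U_1^\infty},\qquad F_g=e^{-M_1U_2^\infty},\qquad
F_{fg}\ge e^{-M_1(U_1^\infty+U_2^\infty)} .
\]
By Lemma \ref{moreau}, this gives
\[
f^\flat=e^{-U_1^\infty},\qquad g^\flat=e^{-U_2^\infty},\qquad
(fg)^\flat\ge e^{-U_1^\infty-U_2^\infty}.
\]
Together with Lemma \ref{extension}(b), this proves all assertions of
the theorem for such $f$ and $g$.

Now let $f$ and $g$ be arbitrary admissible functions. The zero
function being trivial, we may assume that $f(0)=g(0)=1$. Then
$f=e^{-U}$, where $U:E\to[0,\infty]$ is invariant, convex and lower
semicontinuous, and $U(0)=0$. The functions
\[
U_k(X)=\inf_Z\left\{U(Z)+k|X-Z|\right\}
\]
belong to $\mathcal{I}_k$ and increase to $U$. Put $f_k=e^{-U_k}$, and
define $g_k$ in the same way. By dominated convergence
$F_{f_k}\downarrow F_f$. Decreasing limits commute with infima, so
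$f_k^\flat\downarrow f^\flat$, and the same holds for $g$ and for $fg$.
Thus log-concavity, monotonicity and (\ref{super}) all pass to the
limit.

Finally, $\ln F_f(X)+|X|^2/2$ is a decreasing limit of finite convex
functions. It is therefore either finite and convex, or identically
$-\infty$. In the first case (\ref{inv}) says that it coincides with
its double Legendre transform. In the second case both sides of
(\ref{inv}) vanish. \hfill$\Box$

\bigskip

\emph{Proof of Theorem \ref{thm1}.} The substitution
$W\mapsto\Sigma^{-1/2}W\Sigma^{-1/2}$ corresponds to the linear map
$X\mapsto X\Sigma^{-1/2}$, so it preserves admissibility. It turns
$\Sigma$ into $I$ and $\Omega$ into
$\Sigma^{-1/2}\Omega\Sigma^{-1/2}$. We may therefore assume that
$\Sigma=I$. Indicators of admissible sets are admissible functions, and
the sets $\{f\ge r\}$, $r>0$, are admissible whenever $f$ is. On
integrating over the levels, one sees that (ii) and (iii) are
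equivalent.

Assume (i), and write $\Omega=a^2I$. Given $B_1$ and $B_2$, choose $B$
as in Lemma \ref{minorant}. By (\ref{flat}), (\ref{super}) and the
monotonicity of $f^\flat$ and $g^\flat$,
\begin{eqnarray*}
F_{fg}(aI)&\ge&(fg)^\flat(B)\,e^{-|aI-B|^2/2}
\ \ge\ f^\flat(B)\,g^\flat(B)\,e^{-|aI-B|^2/2}\\
&\ge&f^\flat(B_1)\,e^{-|aI-B_1|^2/2}\ \,g^\flat(B_2)\,e^{-|aI-B_2|^2/2}.
\end{eqnarray*}
Taking the supremum over $B_1$ and $B_2$ and using (\ref{inv}), we get
$F_{fg}(aI)\ge F_f(aI)F_g(aI)$, which is (\ref{main}).

Conversely, assume (ii). For $v,w\in\R^n$ and $\varepsilon>0$ the
functions $e^{-\varepsilon v^TWv}$ and $e^{-\varepsilon w^TWw}$ are
admissible. Letting $\varepsilon\to0$ in (\ref{main}) shows that
$v^TWv$ and $w^TWw$ have non-negative covariance. On the other hand,
expanding (\ref{laplace}) to second order gives
\[
\Cov\,(v^TWv,\,w^TWw)=2\,(v^Tw)\ v^T(\delta I+2\Omega)\,w .
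\]
If $\Omega$ is not a multiple of $I$, there are orthonormal vectors $v$
and $w_0$ with $v^T\Omega w_0<0$. For $w=w_0+\eta v$ the covariance
equals $4\eta\, v^T\Omega w_0+O(\eta^2)$, which is negative for small
$\eta>0$. This contradiction proves (i). \hfill$\Box$

\section{Gamma vectors and largest roots}\label{sec6}

\noindent{\bf Multivariate gamma distributions.}\hspace{1ex} Let $R$ be
a positive semidefinite $p\times p$ matrix of rank $n$, and let
$2\alpha\ge n$ and $c\ge0$. Write $R=A^TA$, where $A$ is $n\times p$
with columns $a_1,\dots,a_p$. Let $W$ have the distribution
$\Wish_n(2\alpha,I,2cI)$, and put $Y_j=\frac12a_j^TWa_j$. By
(\ref{laplace}),
\[
\E\, e^{-\sum_jt_jY_j}={\det}^{-\alpha}(I+RT)\,
\exp\left[-c\tr RT(I+RT)^{-1}\right],\qquad T=\diag(t_1,\dots,t_p).
\]
For $c=0$ this is the multivariate gamma distribution of \cite{KP}. The
sets $\{a_j^TWa_j\le2y_j\}$ are admissible, because
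$a_j^TX^TXa_j=|Xa_j|^2$. Hence, for $1\le k<p$,
\begin{equation}\label{gamma}
\Prob(Y_j\le y_j,\ j\le p)\ \ge\
\Prob(Y_j\le y_j,\ j\le k)\ \Prob(Y_j\le y_j,\ j>k).
\end{equation}
Thus Royen's inequality holds for all real
$2\alpha\ge\mathrm{rank}\,R$, however large $p$ may be, and it persists
for $c>0$.

\medskip

\noindent{\bf Largest roots.}\hspace{1ex} Let $A_1,\dots,A_m$ be
arbitrary $n\times n$ matrices, and let $N_1,\dots,N_m$ be unitarily
invariant norms. For $W=X^TX$ the quantity
\[
\xi_j=N_j\big((A_j^TWA_j)^{1/2}\big)=N_j(XA_j)
\]
is a seminorm of $X$. Therefore, if $W$ has the distribution
$\Wish_n(\delta,\Sigma,c\Sigma)$ with $\delta\ge n$, then
\begin{equation}\label{roots}
\Prob(\xi_1\le r_1,\dots,\xi_m\le r_m)\ \ge\
\prod_{j=1}^m\Prob(\xi_j\le r_j).
\end{equation}
This covers the largest eigenvalues, the sums of the $k$ largest
eigenvalues and the traces of any family of principal submatrices of
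$W$, whether or not they overlap.

\medskip

\noindent{\bf Shifted Gaussian matrices.}\hspace{1ex} Let $m\ge n$, let
$G$ be a standard Gaussian $m\times n$ matrix, and let $M$ be a fixed
matrix of the same size. A closed convex subset of $\R^{m\times n}$
that is invariant under left multiplication by $O(m)$ has the form
$\{X:X^TX\in K\}$ with $K$ admissible, as one sees by restricting to
matrices whose last $m-n$ rows vanish. By Theorem \ref{thm1}, if the
columns of $M$ are orthogonal and of equal length, then the events that
$G+M$ lies in such sets are positively correlated. Otherwise, by the
last part of its proof, this already fails for two sets of the form
$\{|Xv|\le r\}$. Here, in contrast with \cite{R1,NT}, the sets are not
centred with respect to the underlying Gaussian measure.

\appendix

\section{Appendix}\label{appA}

Here we prove (\ref{trotter}). Both $H_h$ and $D_\varepsilon$ are
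Markov operators on $\Pn$. Hence, for fixed $X$, we have
$T_Nf(X)=\int f\,d\mu_N$ with a probability measure $\mu_N$ on $\Pn$.
The Laplace transform (\ref{laplace}) is analytic near $\Lambda=0$, so
the Wishart distribution is determined by its moments. It is therefore
enough to prove (\ref{trotter}) for polynomials $f$.

Let $\Pi_k$ be the space of polynomials of degree at most $k$ in the
entries of a symmetric matrix $W$. By the chain rule,
\[
\tfrac12\Delta_X\,f(X^TX)=(\mathcal{A}f)(X^TX)
\]
for a linear operator $\mathcal{A}$ which maps $\Pi_k$ into
$\Pi_{k-1}$. Let $\mathcal{B}$ denote differentiation in $W$ in the
direction of $I$. On the finite-dimensional space $\Pi_k$ we have
$H_h=e^{h\mathcal{A}}$ and $D_\varepsilon=e^{\varepsilon\mathcal{B}}$,
and Lie's product formula gives
\[
\lim_{N\to\infty}T_N=e^{\mathcal{A}+\kappa\mathcal{B}} .
\]

To identify this operator, note that for symmetric $\Lambda$
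\[
(\mathcal{A}+\kappa\mathcal{B})\,e^{-\tr\Lambda W}
=\left(2\tr\Lambda^2W-\delta\tr\Lambda\right)e^{-\tr\Lambda W}.
\]
For $\Lambda$ near zero put $\Lambda_t=\Lambda(I+2t\Lambda)^{-1}$ and
\[
\Psi_t(W)={\det}^{-\delta/2}(I+2t\Lambda)\ e^{-\tr\Lambda_tW},
\qquad 0\le t\le1 .
\]
Since $\partial_t\Lambda_t=-2\Lambda_t^2$, we have
$\partial_t\Psi_t=(\mathcal{A}+\kappa\mathcal{B})\Psi_t$. The Taylor
coefficients of $\Psi_t$ of order $k$ in $\Lambda$ lie in $\Pi_k$ and
satisfy the same equation. Consequently
$e^{\mathcal{A}+\kappa\mathcal{B}}$ maps each Taylor coefficient of
$\Psi_0=e^{-\tr\Lambda W}$ to the corresponding coefficient of
$\Psi_1$. The coefficients of $\Psi_0$ span all polynomials, and
$\Psi_1(X^TX)$ is the Laplace transform of $\Wish_n(\delta,I,X^TX)$.
This proves (\ref{trotter}).

\end{document}
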